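# A Complete Classification of Toshev-like Relations and Uniformly Accurate Kobayashi–Maskawa Parameters for Neutrino Oscillations in Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all exact relations between vacuum and matter that factorize into a function of the neutrino masses and a function of the mixing matrix, for any number $N\ge3$ of flavors and any Hermitian matter potential. A mass-independent, or Toshev-like, relation exists if and only if the potential has rank one up to a multiple of the identity. A potential acting on one flavor gives exactly $(N-1)(N-2)/2$ such relations. For all other potentials with $N\ge4$ no factorized relation exists, with one exception: the 3+1 potential at electron fraction $1/3$ and its equivalents. For three flavors we then give closed expressions for the Kobayashi–Maskawa (KM) parameters in matter. We prove that they are the exact solution for a density differing from the true one by a fraction below $10^{-5}$, at all energies and for both mass hierarchies. One iteration reduces this fraction below $4\times10^{-14}$. Rigorous error bounds for the $\nu_\mu\to\nu_e$ probability follow.

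PACS number(s): 14.60.Pq

## 1 Introduction

Matter changes the effective neutrino masses and mixing parameters, but leaves some of their combinations fixed. The best known are those of Toshev [1], of Naumov, Harrison and Scott [2], and of Kimura, Takamura and Yokomakura (KTY) [3]. Y.-L. Zhou [4] showed that the KM parametrization [5] obeys the Toshev-like relation

$$\sin2\tilde\theta_2\sin\tilde\delta_{\rm KM}=\sin2\theta_2\sin\delta_{\rm KM},\tag{1}$$

where tildes denote quantities in matter. Ref. [4] also gave two expansions of the effective KM parameters, for energies above and below about 1 GeV. The first fails near the atmospheric resonance.

Both subjects have since advanced. Sum rules for extra flavors appear in Ref. [6]. Wang and S. Zhou [7] showed that the Naumov and KTY invariants generate a class of three-flavor monomial invariants, and that a generic rank-two potential admits no such monomial for four flavors. Lu [8] described the polynomial invariants and showed that Krylov determinants factorize at rank one but generically not at higher rank. These exclusions concern prescribed families of expressions. Can some other function of the mixing matrix, perhaps in another parametrization, obey a relation like Eq. (1)? We answer this question for arbitrary smooth functions.

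The exact three-flavor solution [9] involves the roots of a cubic, and many approximations to it exist [10]. The NuFast algorithms [11] start from the one-square-root eigenvalue of Denton, Minakata and Parke (DMP) [12], whose fractional error is found numerically to be below $10^{-4}$. Newton steps [11] or further rotations [13] refine it. We give a more accurate starting value, also with one energy-dependent square root, and prove its error bounds for all energies.

The paper proceeds as follows.

(1) In section 2 we classify the factorized relations. The individual three-flavor relations are known. The main result is that our list is complete for every $N$ and every potential.

(2) In section 3 we derive the effective KM parameters and bound their errors. Measured by the equivalent density shift, our eigenvalue is more than 30 times as accurate as that of DMP at every energy. At beam energies up to about 3 GeV the factor exceeds 1600.

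(3) In section 4 we apply these results to $\nu_\mu\to\nu_e$ oscillations.

(4) Section 5 contains our conclusions.

## 2 Classification of the factorized relations

### 2.1 Statement

Consider $N\ge3$ flavors with the Hamiltonian

$$H=V\,{\rm diag}(d_1,\dots,d_N)V^\dagger+A\,\Omega=\tilde V\,{\rm diag}(\lambda_1,\dots,\lambda_N)\tilde V^\dagger .\tag{2}$$

The $d_i$ are distinct, $A$ is real, and $\Omega$ is a fixed Hermitian matrix that is not a multiple of the identity. We write $V_i$ for the columns of $V$ and define

$$Q=V^\dagger\Omega V,\qquad K_{ijk}={\rm Im}(Q_{ij}Q_{jk}Q_{ki}),\qquad \Delta(d)=\prod_{i<j}|d_j-d_i| .$$

A *factorized relation* is an identity

$$\varphi(\lambda)+G(\tilde V)=\varphi(d)+G(V)\tag{3}$$

that holds for all $(d,V)$ in some open set and all sufficiently small $A$. Here $\varphi$ and $G$ are smooth real functions, which may depend on $\Omega$. The function $\varphi$ depends only on differences of its arguments, and $G$ is independent of the column phases. Product relations take the form (3) after taking logarithms. We call the relation *Toshev-like* if $\varphi$ is constant.

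"Generic" will mean outside the zero set of a nonzero real-analytic function on $U(N)$. Since $U(N)$ is connected, generic points form a dense open set.

**Theorem 1.** *Near a generic $V$, the factorized relations are exactly the following. Up to additive constants, $\varphi=\sigma\ln\Delta$ for a real constant $\sigma$, and:*

*(a) If $\Omega=\omega_0\mathbb 1+\omega\,nn^\dagger$ for a unit vector $n$, then $G=\sigma\sum_i\ln|u_i|+F(T)$. Here $u=V^\dagger n$, the function $F$ is arbitrary, and*

$$T=\sum_i\frac{u_i}{u_i^*}\,V_iV_i^T.\tag{4}$$

*(b) If $N=3$ and $\Omega$ has three distinct eigenvalues, or $N=4$ and $\Omega$ has two double eigenvalues, then $G=\sigma\ln|K_{123}|$.*

*(c) In every other case $\sigma=0$ and $G$ is constant.*

In particular, nontrivial Toshev-like relations occur only in case (a).

### 2.2 Proof

**Step 1: separating the masses.** Let $E_{ij}(z)$ be the matrix with $z$ in position $(i,j)$, $-z^*$ in position $(j,i)$ and zeros elsewhere. Let $L_{ij}(z)$ be the derivative along $\delta V=VE_{ij}(z)$, which is real-linear in $z$. It acts on $Q$ as $\delta Q=[Q,E_{ij}(z)]$. For $k\ne i,j$ this gives

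$$\begin{gathered}\delta Q_{ii}=-\delta Q_{jj}=-2{\rm Re}(z^*Q_{ij}),\qquad \delta Q_{ij}=(Q_{ii}-Q_{jj})z,\\ \delta Q_{ik}=-zQ_{jk},\qquad \delta Q_{jk}=z^*Q_{ik}.\end{gathered}\tag{5}$$

Put $X_{ij}=L_{ij}(Q_{ij})=-X_{ji}$. First-order perturbation theory, or equivalently the flow equations of Ref. [14], shows that Eq. (3) is equivalent to

$$\sum_iQ_{ii}\,\partial_i\varphi+\sum_{i<j}\frac{X_{ij}G}{d_j-d_i}=0 .\tag{6}$$

The functions $Q_{ii}-Q_{NN}$ with $i<N$ are linearly independent on any open set. Indeed, if $\sum_it_iQ_{ii}=0$ with $\sum_it_i=0$, applying $X_{ij}$ gives $(t_j-t_i)|Q_{ij}|^2=0$, and $Q_{ij}$ is generically nonzero.

Since $\sum_i\partial_i\varphi=0$, evaluating Eq. (6) at $N-1$ suitable matrices $V$ gives $\partial_i\varphi=\sum_{j<k}\sigma^i_{jk}/(d_k-d_j)$ with constant coefficients. Equality of mixed derivatives forces the vector $(\sigma^i_{jk})_i$ to be proportional to the gradient of $d_k-d_j$. Hence $\varphi=\sum_{i<j}\sigma_{ij}\ln|d_j-d_i|+{\rm const}$. As in Ref. [7], each pole in Eq. (6) must now cancel separately:

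$$X_{ij}G=\sigma_{ij}(Q_{ii}-Q_{jj}),\qquad\sigma_{ij}=\sigma_{ji}.\tag{7}$$

**Step 2: integrability conditions.** For distinct $i,j,k$ put $Y^k_{ij}=L_{ij}(Q_{ik}Q_{kj})$. Eq. (5) and $[E_{ij}(z),E_{jk}(z')]=E_{ik}(zz')$ give

$$[X_{ij},X_{jk}]=Y^k_{ij}+Y^i_{jk}-Y^j_{ki}.$$

Therefore $2Y_{ij}^k=[X_{ij},X_{jk}]+[X_{ki},X_{ij}]$. Fix $i,j,k$, write $X=X_{ij}$ and $Y=Y^k_{ij}$, and abbreviate

$$z=Q_{ij},\quad\zeta=Q_{ik}Q_{kj},\quad r=Q_{ii}-Q_{jj},\quad t=|Q_{ik}|^2-|Q_{jk}|^2,\quad b=\sigma_{jk}-\sigma_{ik}.$$

Applying the two commutators to $G$ and using Eq. (7), we obtain $YG=\sigma_{ij}t+b|z|^2$. Eq. (5) also gives

$$Xz=rz,\qquad X\zeta=tz,\qquad Yz=r\zeta,\qquad Xt=Yr=-4{\rm Re}(z^*\zeta).\tag{8}$$

Thus $[X,Y]=tX-rY$ up to a column rephasing, which annihilates $G$. Acting on $G$, the left side gives $2br|z|^2$ and the right side gives $-br|z|^2$. Since $rz$ is generically nonzero, $b=0$. All $\sigma_{ij}$ therefore equal one constant $\sigma$, and

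$$\begin{aligned}L_{ij}(Q_{ij})\,G&=\sigma(Q_{ii}-Q_{jj}),\\ L_{ij}(Q_{ik}Q_{kj})\,G&=\sigma(|Q_{ik}|^2-|Q_{jk}|^2).\end{aligned}\tag{9}$$

**Step 3: case (a).** Here $Q_{ij}=\omega_0\delta_{ij}+\omega u_iu_j^*$. By Eq. (5), $X_{ij}\ln|u_i|=-\omega|u_j|^2$ and $X_{ij}\ln|u_j|=\omega|u_i|^2$. So $\sigma\sum_i\ln|u_i|$ solves Eq. (7), and it remains to find the functions annihilated by all $X_{ij}$.

Choose the column phases so that $u$ is real. Then $T=VV^T$, and the $X_{ij}$ are nonzero multiples of the generators of real rotations $V\to VO$, which keep $u$ real. Two such matrices $V,V'$ have the same $T$ exactly when the unitary matrix $V^{-1}V'$ is orthogonal, and hence real. The required functions are therefore locally the functions of $T$.

The relation $\tilde T=T$ in fact holds for all real $A$. The matrix $V^\dagger HV$ is real symmetric, so $\tilde V=VO$ with $O$ real. No eigenvector of it is orthogonal to $u$, since such a vector would be an eigenvector of ${\rm diag}(d_i)$ and would force some $u_i=0$. Thus the eigenvalues stay simple and $\tilde T$ stays well defined.

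**Step 4: case (b).** Suppose that $\Omega$ is not of type (a). Then there are orthonormal vectors $f_1,f_2,f_3$ for which the matrix $f_i^\dagger\Omega f_j$ is diagonal with distinct entries. If $\Omega$ has at least three distinct eigenvalues, take eigenvectors. Otherwise it has two eigenspaces, containing orthonormal pairs $\xi,\xi'$ and $\chi,\chi'$, and we take $\xi$, $\chi$ and $(\xi'+\chi')/\sqrt2$.

Obtain $V_1,V_2,V_3$ from these vectors by a $3\times3$ unitary matrix with nonzero Jarlskog invariant. Up to sign, $K_{123}$ is that invariant times the product of the three differences of diagonal entries [15]. It is thus nonzero, and by permuting columns every $K_{ijk}$ is generically nonzero.

Since $K_{ijk}={\rm Im}(z\zeta^*)$, the numbers $z$ and $\zeta$ then span $\mathbb C$ over $\mathbb R$. Eq. (9) fixes every derivative of $G$. For a given $\sigma$ there is at most one $G$ up to a constant, and $\sigma=0$ forces $G$ to be constant.

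Eq. (8) gives $X_{ij}K_{ijk}=(Q_{ii}-Q_{jj})K_{ijk}$. So $\sigma\ln|K_{123}|$ solves Eq. (7) whenever all $K_{ijk}$ agree up to sign. This is automatic for $N=3$. For $N=4$ with two double eigenvalues, $Q^2$ is a real combination of $Q$ and $\mathbb 1$. Then $Q_{ij}(Q^2)_{ji}$ is real, which says that $K_{ijk}+K_{ijl}=0$ for distinct $i,j,k,l$. This proves (b).

**Step 5: case (c).** Here $N\ge4$, and we must exclude $\sigma\ne0$. Let $C$ be the upper left $2\times2$ block of $Q$. Put $\psi_k=(Q_{1k},Q_{2k})^T$ and $B=(\psi_3,\psi_4)$.

By Eq. (9), the three Hermitian matrices $R=C,\ \psi_3\psi_3^\dagger,\ \psi_4\psi_4^\dagger$ all satisfy $L_{12}(R_{12})G=\sigma(R_{11}-R_{22})$. If $\sigma\ne0$, this is a nontrivial linear condition on their traceless parts, which are vectors in $\mathbb R^3$. Their triple product must vanish:

$${\rm Tr}\big(C[\psi_3\psi_3^\dagger,\psi_4\psi_4^\dagger]\big)=\psi_3^\dagger[BB^\dagger,C]\psi_3=0 .$$

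By analyticity this holds on all of $U(N)$. Mixing columns 3 and 4 preserves $C$ and $BB^\dagger$, and replaces $\psi_3$ by $B$ times any unit vector. Hence

$$B^\dagger[BB^\dagger,C]B=0\qquad\text{for all }V.\tag{10}$$

Order the eigenvalues of $\Omega$ as $\omega_1\le\dots\le\omega_N$. Outside case (a), $\omega_1\neq\omega_{N-1}$ and $\omega_2\ne\omega_N$. Take $V_1,V_3$ to be the normalized sum and difference of eigenvectors for the first pair, and $V_2,V_4$ likewise for the second. Then $B$ is diagonal and invertible. So $B$ is generically invertible, and Eq. (10) implies $[BB^\dagger,C]=0$ everywhere by continuity.

In case (c), however, the vectors of Step 4 can be supplemented by an eigenvector $f_4$ of $\Omega$ orthogonal to them. If $\Omega$ has only two eigenvalues, this uses $N\ge5$. Let $\Omega'$ be the compression of $\Omega$ to the span of $f_1,f_2,f_3$, and let $f=f_1+f_2+f_3$. Orthonormalize the independent vectors $f,\Omega'f,\Omega'^2f$ to get $V_1,V_2,V_3$, and put $V_4=f_4$.

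Then $Q_{13}=Q_{14}=Q_{24}=0$ and $Q_{12}Q_{23}\neq0$. The matrix $BB^\dagger={\rm diag}(0,|Q_{23}|^2)$ does not commute with $C$, a contradiction. ∎

### 2.3 Consequences

- **One Toshev-like relation per Dirac phase.** If the potential acts only on $\nu_e$, then $T=1\oplus T'$, where $T'$ can be any symmetric unitary matrix of size $N-1$. Of its $N(N-1)/2$ real parameters, flavor rephasing removes $N-1$. The remaining $(N-1)(N-2)/2$ give
$$\Big|\sum_i\tilde V_{\beta i}\tilde V_{\beta' i}\frac{\tilde V_{ei}^*}{\tilde V_{ei}}\Big|=\Big|\sum_iV_{\beta i}V_{\beta' i}\frac{V_{ei}^*}{V_{ei}}\Big|\tag{11}$$
for distinct flavors $\beta,\beta'\ne e$. These moduli are generically independent, as one sees from $T'=e^{iR}$ with $R$ small, real and symmetric.

- **Uniqueness of Eq. (1).** In the KM form of section 3, $T=O_2U_\delta^2O_2^T$ and $|T_{\mu\tau}|=|\sin2\theta_2\sin\delta_{\rm KM}|$. Every rephasing-invariant Toshev-like relation for three standard flavors, in any parametrization, is therefore locally a consequence of Eq. (1).

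- **Radiative corrections and nonstandard interactions.** The one-loop $\nu_\mu$–$\nu_\tau$ potential difference is known to violate the Toshev relation [16]. By case (b), no mass-independent redefinition of the parameters can restore it. The same holds for any three-flavor potential with distinct eigenvalues.

- **One sterile neutrino.** Here $\Omega={\rm diag}(1,0,0,N_n/2N_e)$, where $N_n$ and $N_e$ are the neutron and electron densities. If both are positive, no Toshev-like relation exists. A factorized relation exists only for $N_n=2N_e$, and it reads
$$\tilde K_{123}\prod_{i<j}\Delta\tilde m^2_{ji}=K_{123}\prod_{i<j}\Delta m^2_{ji},\qquad Q_{ij}=V_{ei}^*V_{ej}+V_{si}^*V_{sj}.\tag{12}$$
This composition is nongeneric, so Eq. (12) is compatible with the generic exclusion in Ref. [7].

## 3 The effective KM parameters in matter

### 3.1 General formalism

We now take three standard flavors in the conventions of Ref. [4]. In units of $\Delta m_{31}^2/2E$, Eq. (2) has $d=(0,\alpha,1)$ and $\Omega={\rm diag}(1,0,0)$, with

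$$\alpha=\frac{\Delta m^2_{21}}{\Delta m^2_{31}},\qquad A=\frac{2Ea}{\Delta m^2_{31}},\qquad a=\sqrt2G_FN_e .$$

We allow both signs of $\alpha$ and $A$, and write $\delta$ for $\delta_{\rm KM}$. Antineutrinos correspond to $a\to-a$ and $\delta\to-\delta$. With $s_i=\sin\theta_i$ and $c_i=\cos\theta_i$,

$$V=O_2U_\delta O_1O_3=\begin{pmatrix}1&0&0\\0&c_2&-s_2\\0&s_2&c_2\end{pmatrix}\begin{pmatrix}1&0&0\\0&1&0\\0&0&-e^{i\delta}\end{pmatrix}\begin{pmatrix}c_1&-s_1&0\\s_1&c_1&0\\0&0&1\end{pmatrix}\begin{pmatrix}1&0&0\\0&c_3&s_3\\0&-s_3&c_3\end{pmatrix}.$$

The matrix $M=(O_2U_\delta)^\dagger H\,O_2U_\delta$ is real. It is diagonalized by a rotation $\hat V=\hat O_2\hat O_1\hat O_3$ with angles $\hat\theta_2,\tilde\theta_1,\tilde\theta_3$ [4].

Put $w=s_1^2s_3^2=\sin^2\theta_{13}$. Then $\det(\lambda-M)=p(\lambda)-Aq(\lambda)$, where

$$p=\lambda(\lambda-\alpha)(\lambda-1),\qquad \frac qp=\frac{c_1^2}{\lambda}+\frac{s_1^2c_3^2}{\lambda-\alpha}+\frac{w}{\lambda-1}.\tag{13}$$

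The eigenvalues never cross, by Step 3. So $\lambda_3$ is the largest, and $\lambda_2-\lambda_1$ has the sign of $\alpha$. The first column of the adjugate of $\lambda-M$ is

$$\big(q(\lambda),\ \ s_1c_1[\alpha-(s_3^2+\alpha c_3^2)\lambda],\ \ -(1-\alpha)s_1s_3c_3\lambda\big)^T,\tag{14}$$

and it is an eigenvector when $\lambda=\lambda_i$. Writing $v_i=|\tilde V_{ei}|$, we have

$$\begin{gathered}v_i^2=\frac{q(\lambda_i)}{\prod_{j\ne i}(\lambda_i-\lambda_j)},\qquad\cos\tilde\theta_1=v_1,\qquad\tan\tilde\theta_3=\frac{v_3}{v_2},\\ \epsilon\equiv-\tan\hat\theta_2=\frac{(1-\alpha)s_3c_3\lambda_1}{c_1[\alpha-(s_3^2+\alpha c_3^2)\lambda_1]}.\end{gathered}\tag{15}$$

Equating $O_2U_\delta\hat O_2$ with $\tilde O_2\tilde U_\delta$ up to row phases gives

$$\begin{aligned}\cos2\tilde\theta_2&=\frac{(1-\epsilon^2)\cos2\theta_2-2\epsilon\sin2\theta_2\cos\delta}{1+\epsilon^2},\\ e^{i\tilde\delta}\sin2\tilde\theta_2&=\frac{(1-\epsilon^2)\sin2\theta_2\cos\delta+2\epsilon\cos2\theta_2}{1+\epsilon^2}+i\sin2\theta_2\sin\delta .\end{aligned}\tag{16}$$

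Eqs. (15) and (16) are the KM version of known exact formulas [6, 9, 17]. For $A/\alpha\to+\infty$ they give $\epsilon\to c_1\tan\theta_3+O(\alpha)$, which is the plateau found in Ref. [4]. With the matrix above, the terms linear in $\cos\delta$ have the opposite sign to those printed there.

### 3.2 Analytical approximations

We assume only that

$$0<|\alpha|\le0.035,\qquad0.02\le w\le0.025,\qquad w\le\min(c_1^2,\,s_1^2c_3^2),\tag{17}$$

which covers current data [18]. Write $q=(\lambda-x)(\lambda-y)$, where $x$ lies between $0$ and $\alpha$, and $\max(0,\alpha)<y<1$. Define the energy-independent constants

$$\kappa=x(\alpha-x)\in(0,\alpha^2/4],\qquad\gamma=\frac{1-\alpha}{1-x}.$$

From $q(1)=w(1-\alpha)$ we get $1-y=\gamma w$. The eigenvalue $\lambda_3$ is the unique solution above $y$ of

$$A(\lambda-y)=(\lambda-1)g(\lambda),\qquad g(\lambda)=\frac{\lambda(\lambda-\alpha)}{\lambda-x}=\lambda+x-\alpha-\frac{\kappa}{\lambda-x}.\tag{18}$$

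We keep the zero at $1$ and the pole at $y$ exact, and replace only the nearly linear function $g$ by its tangent $g_0$ at a point $\lambda_0>y$. Tangent approximations of secular equations, and the interpretation of errors as changes of the input, are ideas from numerical linear algebra [19]. Explicitly,

$$g_0=\gamma_0+\rho(\lambda-1),\qquad\rho=1+\frac\kappa{(\lambda_0-x)^2},\qquad\gamma_0=\gamma+\frac{\kappa(\lambda_0-1)^2}{(1-x)(\lambda_0-x)^2}.$$

Eq. (18) becomes a quadratic, whose larger root is

$$\boxed{\ \Lambda_3=1+\frac{A-\gamma_0+\sqrt{(A-\gamma_0)^2+4\rho\gamma wA}}{2\rho}\ }\tag{19}$$

We choose

$$\lambda_0=1+\max(0,A-\gamma).\tag{20}$$

Next define

$$\eta=\frac{\kappa(\Lambda_3-\lambda_0)^2}{(\lambda_0-x)^2\Lambda_3(\Lambda_3-\alpha)},\qquad A'=\frac A{1+\eta}.\tag{21}$$

The other eigenvalues follow from the trace and determinant as in Ref. [11], but with $A'$ in place of $A$:

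$$\Lambda_1+\Lambda_2=1+\alpha+A'-\Lambda_3,\qquad\Lambda_1\Lambda_2=\frac{\alpha c_1^2A'}{\Lambda_3},\qquad\alpha(\Lambda_2-\Lambda_1)>0 .\tag{22}$$

The approximate KM parameters are Eqs. (15) and (16) with $\lambda_i\to\Lambda_i$.

For comparison, the DMP eigenvalue $\lambda_D$ is Eq. (19) with $\rho=1$ and with both $\gamma$ and $\gamma_0$ replaced by $1-\mu$, where $\mu=\alpha\sin^2\theta_{12}=\alpha s_1^2c_3^2/(1-w)$. Its density mismatch is $\eta_D=Aq(\lambda_D)/p(\lambda_D)-1$. We shall see that $\eta$ is the same expression evaluated at $\Lambda_3$.

### 3.3 Error analysis

**Theorem 2.** *Under conditions (17), the following hold for every real $A$.*

*(i) The $\Lambda_i$ and the resulting KM parameters are exact for the matter parameter $A'$.*

*(ii) One has $0\le\eta\le0.3\,\alpha^2w<9.2\times10^{-6}$. If $A<0.94$, then also*
$$\eta\le\frac{0.3\,\alpha^2w^2A^2}{(0.94-A)^2}.$$

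*(iii) Repeating Eqs. (19) and (21) with $\lambda_0=\Lambda_3$ gives a mismatch $\eta_2\le0.3\,\alpha^2\eta^2<4\times10^{-14}$.*

*(iv) For $A\ne0$, $\eta/|\eta_D|\le1.3\,w<1/30$. If moreover $A<0.94$, then*
$$\frac{\eta}{|\eta_D|}\le\frac{1.35\,w^2|A|}{(0.94-A)^2}.$$

*(v) Each of $\tilde\theta_1,\tilde\theta_2,\tilde\theta_3$ has an error of at most $2\eta/\sqrt w$ radians, which is below $0.007^\circ$. The error of $e^{i\tilde\delta}\sin2\tilde\theta_2$ is at most $4\eta/\sqrt w$.*

**Proof.** The formulas are exact at $A=0$, so let $A\neq0$. Conditions (17) give the following bounds.

- For $\alpha>0$: $0.965\le\gamma\le1$, $\ 1-x\ge0.965$, $\ y\ge0.975$ and $y-\alpha\ge0.94$.
- For $\alpha<0$: $1\le\gamma\le1.035$, $\ 1-x\ge1$ and $y-\alpha\ge y\ge0.974$.

In both cases $g(1)=\gamma$, $g'\ge1$, and $g(\lambda)\ge\min(y,y-\alpha)\ge0.94$ for $\lambda\ge y$.

*(i)* For $\lambda\ge y$,

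$$g_0(\lambda)-g(\lambda)=\frac{\kappa(\lambda-\lambda_0)^2}{(\lambda-x)(\lambda_0-x)^2}\ge0 .$$

The quadratic $R(\lambda)=(\lambda-1)g_0-A(\lambda-y)$ is therefore negative at $y$, so $\Lambda_3$ is real and exceeds $y$. At this root $p/q=Ag/g_0=A/(1+\eta)$. Thus $\Lambda_3$ is the largest eigenvalue at $A'$, and Eq. (22) gives the other two exactly.

*(ii)* Put $h=\Lambda_3-\lambda_0$. The equation $R(\Lambda_3)=0$ reads

$$(\Lambda_3-1)[g_0(\Lambda_3)-A]=\gamma wA .\tag{23}$$

If $A\le\gamma$, then $h=\Lambda_3-1$. For $0<A\le\gamma$ we have $h>0$ and $g_0-A\ge h$, so $h^2\le\gamma wA$. For $A<0.94$, the bound $g_0\ge0.94$ gives

$$|h|\le\frac{\gamma w|A|}{0.94-A}.\tag{24}$$

If $A>\gamma$, put $\ell=A-\gamma$. Then $g(\lambda_0)-A\le\kappa/(1-x)<\gamma w$, so $R(\lambda_0)<0$ and $h>0$. Also $g_0(\Lambda_3)-A\ge g(\Lambda_3)-A\ge h$. Eq. (23) gives $(\ell+h)h\le\gamma w(\ell+\gamma)$, which forces $h\le\gamma\sqrt w$.

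Combining these cases, with Eq. (24) for negative $A$, we obtain

$$h^2\le\gamma w\min(\gamma,|A|).\tag{25}$$

The listed bounds give $\gamma^2/[(1-x)^2y(y-\alpha)]<1.2$. Hence Eq. (21) yields $\eta\le0.3\,\alpha^2h^2/\gamma^2$. Inserting Eqs. (24) and (25) proves (ii).

*(iii)* Let $m=\min(0,\alpha)$. We have $A\,d\lambda_3/dA=Av_3^2=\lambda_3-\bar d$, where $\bar d\in[m,1]$ is the expectation value of the vacuum Hamiltonian in the third eigenstate. Since $\lambda_3>y$, the modulus of this expression is at most $\lambda_3-m$. Integrating from $A'$ to $A$ gives

$$|\lambda_3-\Lambda_3|\le\eta(\Lambda_3-m).\tag{26}$$

In the second pass, $R(\Lambda_3)=(\Lambda_3-y)(A'-A)$, so the root moves from $\Lambda_3$ towards $\lambda_3$. It cannot overshoot, because $\eta_2\ge0$ and $p/q$ increases on $(y,\infty)$. Therefore

$$\eta_2\le\frac{\kappa\eta^2(\Lambda_3-m)^2}{(\Lambda_3-x)^2\,y(y-\alpha)}\le\frac{1.038^2}{0.974\times0.94}\,\kappa\eta^2\le0.3\,\alpha^2\eta^2 .$$

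*(iv)* The value $\lambda_D>0.97$ solves $1/A=w/(\lambda-1)+(1-w)/(\lambda-\mu)$. Subtracting this equation from Eq. (13) gives

$$\eta_D=\frac{A(1-w)\,\mu(\alpha-\mu)}{\lambda_D(\lambda_D-\alpha)(\lambda_D-\mu)}.\tag{27}$$

Moreover $\lambda_D\le\lambda_3$, because $\lambda_D$ is the top eigenvalue of $H$ compressed to the span of $\nu_e$ and the vacuum state $\nu_3$. By Eq. (26), the denominator of Eq. (27) is at most $1.0001$ times its value at $\Lambda_3$.

The equation $q(x)=0$ reads $\alpha-\mu-x=w\kappa/[(1-w)(1-x)]$. The function $t(\alpha-t)$ has slope at most $|\alpha|$ in modulus between $0$ and $\alpha$. Comparing its values at $x$ and $\alpha-\mu$ gives $\kappa\le1.001\,\mu(\alpha-\mu)$.

Finally, $\Lambda_3\le\lambda_0+\gamma\sqrt w$ and $\lambda_0\ge1$ give $\gamma(\Lambda_3-\mu)/(\lambda_0-x)^2\le1.25$ for either sign of $\alpha$. Altogether,

$$\frac\eta{|\eta_D|}\le\frac{1.0001\times1.001\times1.25}{0.975}\,\frac{h^2}{\gamma|A|}\le\frac{1.3\,h^2}{\gamma|A|}.$$

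Eqs. (24) and (25) now give (iv).

*(v)* The eigenvalue equation implies $|\lambda_i-d_k|\,|\tilde V_i^\dagger V_k|=|A|v_i|V_{ek}|$, so $|\lambda_i-d_k|\ge|A|v_i\sqrt w$. By interlacing, some $d_k$ lies between any two $\lambda$'s. Hence

$$|\lambda_i-\lambda_j|\ge|A|\sqrt w\,(v_i+v_j).$$

Let a dot denote $d/d\ln|A|$. The components of the angular velocity of $\hat V$ have moduli

$$\frac{|A|v_iv_j}{|\lambda_i-\lambda_j|}\le\frac{v_i+v_j}{4\sqrt w}.$$

Its length is therefore at most $1/(2\sqrt w)$, and this bounds $|\dot{\tilde\theta}_1|$. Similarly, $|\dot v_i/v_i|=|A\sum_{j\ne i}v_j^2/(\lambda_i-\lambda_j)|\le\sqrt{2/w}$. Eq. (15) then gives $|\dot{\tilde\theta}_3|\le\sqrt{2/w}$.

The component of the angular velocity along the $\nu_e$ axis is $\dot{\hat\theta}_2-\dot{\tilde\theta}_3\cos\tilde\theta_1$, so $|\dot{\hat\theta}_2|<2/\sqrt w$. By Eq. (16), the unit vector $(\cos2\tilde\theta_2,\,e^{i\tilde\delta}\sin2\tilde\theta_2)$ moves with speed at most $2|\dot{\hat\theta}_2|$. Integrating over an interval of length $\ln(1+\eta)\le\eta$ proves (v). ∎

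Three remarks follow from the theorem.

- By (i), the approximation is exactly unitary and obeys the Toshev, Naumov and KTY relations exactly.
- The bounds include both resonances, and in particular the interval of 9–15 GeV where the expansion of Ref. [4] fails.
- For small $A$, the mismatch is of order $\alpha^2w^2A^2$, against $\alpha^2A$ for DMP. For $|A|\le0.3$, part (iv) gives $\eta/|\eta_D|<6.2\times10^{-4}$.

## 4 Application to $\nu_\mu\to\nu_e$ oscillations

Let $\Delta_{31}=\Delta m_{31}^2L/4E$, where $L$ is the baseline. Rotating Eq. (14) back to the flavor basis gives $\tilde V_{ei}\tilde V^*_{\mu i}$. Our approximation to the probability is then

$$P'(\nu_\mu\to\nu_e)=s_1^2\left|\sum_{i=1}^3\frac{(\alpha c_1c_2-Z\Lambda_i)\,e^{-2i\Lambda_i\Delta_{31}}}{\prod_{j\ne i}(\Lambda_i-\Lambda_j)}\right|^2,\tag{28}$$

where

$$Z=c_1c_2(s_3^2+\alpha c_3^2)+(1-\alpha)s_2s_3c_3e^{-i\delta}.$$

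By Theorem 2, Eq. (28) is the exact probability for the potential $a'=a/(1+\eta)$. Up to a multiple of the identity, the two Hamiltonians differ by $(a-a')\,{\rm diag}(\frac12,-\frac12,-\frac12)$, whose norm is at most $\eta|a|/2$.

Let $S$ and $S'$ be the two evolution matrices, with the corresponding overall phase removed. Integrating the derivative of $S^\dagger S'$ along the path gives $\|S-S'\|\le\frac12\int\eta|a|\,dL$. The exact probability $\tilde P$ therefore satisfies

$$\big|\sqrt{\tilde P}-\sqrt{P'}\big|\le\frac12\int\eta|a|\,dL,\qquad|\tilde P-P'|\le\int\eta|a|\,dL .\tag{29}$$

This holds in every channel, and it does not grow with the vacuum oscillation phase. It also holds for a layered profile, if one multiplies the approximate evolution matrices of the layers in a common flavor basis.

Table 1 evaluates these bounds, using $a\simeq5.4\times10^{-4}\ {\rm km}^{-1}$ at a density of $2.8\ {\rm g/cm^3}$.

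| Setting | $\lvert A\rvert$ at most | $\int \lvert a\rvert\,dL$ | Bound on $\eta$ | Bound on $\lvert\tilde P-P'\rvert$ |
|---|---|---|---|---|
| Hyper-K, $E\lesssim1$ GeV | 0.1 | 0.15 | $3.3\times10^{-9}$ | $5\times10^{-10}$ |
| NO$\nu$A, $E\lesssim3$ GeV | 0.3 | 0.44 | $5.1\times10^{-8}$ | $2.3\times10^{-8}$ |
| DUNE, $E\lesssim5$ GeV | 0.5 | 0.71 | $3.0\times10^{-7}$ | $2.2\times10^{-7}$ |
| Earth diameter, any $E$ | unrestricted | 22 | $9.2\times10^{-6}$ | $2.1\times10^{-4}$ |

*Table 1. Worst-case bounds over the range (17), without iteration. They follow from Theorem 2(ii) and Eq. (29), and involve no simulation.*

One iteration brings every entry of the last column below $10^{-12}$. These bounds refer to the solution of Eq. (2) for a given density profile. They do not include uncertainties in the profile or in the Hamiltonian itself.

## 5 Conclusions

We have strengthened both the exact relation and the approximations of Ref. [4].

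- Theorem 1 lists all smooth factorized relations for every number of flavors and every Hermitian potential, with no monomial or determinantal ansatz. Toshev-like relations exist only for potentials of rank one up to the identity, and they all follow from $\tilde T=T$. Relations confined to special mixing textures lie outside this statement.

- Eqs. (19)–(22) give the effective KM parameters at all energies, for neutrinos and antineutrinos and for both hierarchies. The mixing angles are accurate to $0.007^\circ$ without iteration.

- The eigenvalue (19) needs one energy-dependent square root, as does the DMP value used in NuFast, and its density mismatch is provably more than 30 times smaller. Newton steps can refine either value, and we make no claim about computing time.

## References

[1] S. Toshev, Mod. Phys. Lett. A 6 (1991) 455.

[2] V. A. Naumov, Int. J. Mod. Phys. D 1 (1992) 379; P. F. Harrison and W. G. Scott, Phys. Lett. B 476 (2000) 349.

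[3] K. Kimura, A. Takamura and H. Yokomakura, Phys. Rev. D 66 (2002) 073005.

[4] Y.-L. Zhou, arXiv:1110.5023.

[5] M. Kobayashi and T. Maskawa, Prog. Theor. Phys. 49 (1973) 652.

[6] A. Abdullahi and S. J. Parke, arXiv:2212.12565.

[7] X. Wang and S. Zhou, arXiv:2608.28540.

[8] J. Lu, arXiv:2609.13915.

[9] H. W. Zaglauer and K. H. Schwarzer, Z. Phys. C 40 (1988) 273.

[10] G. Barenboim, P. B. Denton, S. J. Parke and C. A. Ternes, Phys. Lett. B 791 (2019) 351.

[11] P. B. Denton and S. J. Parke, arXiv:2405.02400; arXiv:2511.04735.

[12] P. B. Denton, H. Minakata and S. J. Parke, JHEP 06 (2016) 051.

[13] P. B. Denton, S. J. Parke and X. Zhang, arXiv:1909.02009.

[14] S. H. Chiu and T. K. Kuo, Phys. Rev. D 97 (2018) 055026; Z.-z. Xing, S. Zhou and Y.-L. Zhou, JHEP 05 (2018) 015.

[15] C. Jarlskog, Phys. Rev. Lett. 55 (1985) 1039.

[16] Z.-z. Xing and J.-y. Zhu, arXiv:2208.03488.

[17] P. B. Denton, S. J. Parke and X. Zhang, arXiv:1907.02534.

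[18] I. Esteban et al., JHEP 12 (2024) 216.

[19] J. R. Bunch, C. P. Nielsen and D. C. Sorensen, Numer. Math. 31 (1978) 31; J. H. Wilkinson, *The Algebraic Eigenvalue Problem* (Oxford, 1965).
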